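\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{palatino}

\newcommand{\dic}{\vec{\chi}}
\newcommand{\mc}{\mathcal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{A short proof that chordal directed graphs\\ are not directed $\chi$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aboulker, Bousquet and de Verclos proved that forbidding the transitive tournament on $3$ vertices and all induced directed cycles of length at least $4$ does not bound the dichromatic number. We give a short, self-contained proof of their theorem. It also produces much smaller examples, as they asked.
\end{abstract}

\section{Introduction}

All digraphs in this note are finite, with no loops and at most one arc between any two vertices. A set of vertices is \emph{independent} if it spans no arc, and \emph{acyclic} if it spans no directed cycle.

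A hereditary class of graphs is \emph{$\chi$-bounded} when the chromatic number of its members is bounded by a function of their clique number (see~\cite{SS20} for a survey). This notion has a directed counterpart. A \emph{$k$-dicolouring} of a digraph $G$ is a partition of $V(G)$ into $k$ acyclic sets, and the least $k$ for which one exists is the \emph{dichromatic number} $\dic(G)$ of Neumann-Lara~\cite{N82}. A hereditary class of digraphs is \emph{$\dic$-bounded} when the dichromatic number of its members is bounded by a function of the clique number of their underlying graphs.

Call a digraph \emph{chordal} if each of its induced directed cycles is a \emph{directed triangle}, that is, has length $3$. Carbonero, Hompe, Moore and Spirkl~\cite{CHMS1} asked whether chordal digraphs are $\dic$-bounded. Aboulker, Bousquet and de Verclos~\cite{ABV} showed that they are not, even when the transitive tournament $TT_3$ on three vertices is forbidden, which keeps the clique number at most $3$. Write $\mc C_3$ for the class of chordal digraphs with no $TT_3$.

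\begin{theorem}[\cite{ABV}]\label{thm:main}
The class $\mc C_3$ contains digraphs of arbitrarily large dichromatic number.
\end{theorem}

We know of two earlier proofs: the original one, and a later one by Carbonero, Hompe, Moore and Spirkl~\cite{CHMS2}, which extends to longer cycles. Both follow Zykov's construction~\cite{Z49}. They take $k$ copies of a $k$-dichromatic digraph and consider all the independent sets with one vertex in each copy. They then build a larger digraph in which every $k$-dicolouring leaves a copy of this configuration where each of these sets misses \emph{some} colour. The sets overlap, and dealing with all of them at once is the main work. In~\cite{CHMS2}, it takes two nested inductions, the outer one on the chromatic number of the intersection graph of the sets.

We use the same basic operation as~\cite{CHMS2}, which joins copies of an independent set cyclically. The new observation is that the missing colour can be \emph{chosen in advance}, and hence can be the same for every set. It is then enough to go once through the vertices of the digraph. Zykov's construction and the overlapping sets disappear from the argument, and so does the outer induction.

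\section{Proof of Theorem~\ref{thm:main}}

The proof imitates a standard construction of tournaments with large dichromatic number (see~\cite{B13} for a variant). Given a digraph $G$ and a set $I \subseteq V(G)$, take three disjoint copies $G^0, G^1, G^2$ of $G$, with indices modulo $3$, and let $I^j$ be the copy of $I$ in $G^j$. Let $\Delta(G,I)$ be the digraph obtained by adding all arcs from $I^j$ to $I^{j+1}$, for $j=0,1,2$.

\begin{remark}\label{rem:miss}
Any three vertices, one from each of $I^0$, $I^1$ and $I^2$, induce a directed triangle. So every acyclic set of $\Delta(G,I)$ is disjoint from one of $I^0$, $I^1$ and $I^2$.
\end{remark}

The standard construction is the case $I=V(G)$. There, each colour is absent from a whole copy of $G$, so the dichromatic number goes up, but a $TT_3$ appears as soon as $G$ has an arc. When $I$ is independent, on the other hand, we stay in $\mc C_3$ (Lemma~\ref{lem:closed}, essentially from~\cite{CHMS2}). We therefore remove a colour from a copy of $G$ one independent set at a time (Lemma~\ref{lem:avoid}). Treating the parts of a partition in turn in this way is the scheme of the partite construction of Ne\v{s}et\v{r}il and R\"odl~\cite{NR79}.

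\begin{lemma}\label{lem:closed}
If $G \in \mc C_3$ and $I$ is an independent set of $G$, then $\Delta(G,I) \in \mc C_3$.
\end{lemma}

\begin{proof}
Suppose that $X$ is a $TT_3$ or an induced directed cycle of length at least $4$ in $\Delta(G,I)$. As $G \in \mc C_3$, no $G^j$ contains $X$. If $X$ is a directed cycle, then it meets each of $I^0, I^1, I^2$, because every arc leaving $G^j$ goes from $I^j$ to $I^{j+1}$. If $X$ is a $TT_3$, then each of its vertices has a neighbour in another copy of $G$, and so lies in $I^0 \cup I^1 \cup I^2$. These three sets being independent, $X$ again meets each of them. In both cases $X$ contains a directed triangle by Remark~\ref{rem:miss}, which is impossible.
\end{proof}

\begin{lemma}\label{lem:avoid}
For every $G \in \mc C_3$, there is a digraph $H \in \mc C_3$ in which every acyclic set is disjoint from some copy of $G$.
\end{lemma}

\begin{proof}
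Partition $V(G)$ into independent sets $I_1, \dots, I_q$ (singletons will do). Set $H_0=G$ and, for $i=1, \dots, q$,
\[
H_i=\Delta(H_{i-1},J_i),
\]
where $J_i$ is the set of all vertices of $H_{i-1}$ that are copies of vertices of $I_i$. Thus $H_{i-1}$ consists of $3^{i-1}$ disjoint copies of $G$ together with added arcs, and the ends of an added arc are copies of vertices of the same set $I_s$, for some $s<i$. Hence $J_i$ is independent, and every $H_i$ is in $\mc C_3$ by Lemma~\ref{lem:closed}.

Let $A$ be an acyclic set of $H=H_q$. By Remark~\ref{rem:miss}, in one of the three copies of $H_{q-1}$ that form $H_q$, no copy of a vertex of $I_q$ belongs to $A$. Inside it, by Remark~\ref{rem:miss} again, there is a copy of $H_{q-2}$ in which no copy of a vertex of $I_{q-1}$ belongs to $A$ either. After $q$ such steps we reach a copy of $H_0=G$ in which $A$ avoids all of $I_q, \dots, I_1$. This copy is disjoint from $A$.
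\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_1$ be a single vertex, and let $G_{k+1} \in \mc C_3$ be obtained by applying Lemma~\ref{lem:avoid} to $G_k$. In a dicolouring of $G_{k+1}$ with $\dic(G_{k+1})$ colours, the first colour is absent from some copy of $G_k$. So $\dic(G_k) \le \dic(G_{k+1})-1$, and $\dic(G_k) \ge k$ for every $k$.
\end{proof}

\section{Further works}

In~\cite{ABV}, an example on $n$ vertices is followed by one on $n^{2^{\mathrm{poly}(n)}}$ vertices, and the authors ask for a smaller construction. The proof above gives one if we use few parts in Lemma~\ref{lem:avoid}. The digraph $H$ has $3^q|V(G)|$ vertices, and it can be partitioned into $3q$ independent sets. Indeed, the copies of the vertices of $I_i$ form three independent sets in $H_i$, and later steps only take disjoint copies of them and add no arc at them. We may thus take $q=3^{k-1}$ for $G_k$, which gives
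\[
|V(G_k)|=3^{(3^{k-1}-1)/2}, \qquad\text{that is,}\qquad |V(G_{k+1})|=3\,|V(G_k)|^3.
\]
We do not know whether there are examples of size $2^{\mathrm{poly}(k)}$.

The same proof gives the extension obtained in~\cite{CHMS2}: for each $t \ge 4$, triangle-free digraphs whose induced directed cycles all have length $t$ have unbounded dichromatic number. Define $\Delta(G,I)$ with $t$ copies of $G$ instead of three, and let $I$ be independent. An induced directed cycle that lies in no single copy contains a vertex of each $I^j$. These $t$ vertices induce a directed cycle, so they are the whole cycle. A triangle that lies in no single copy would meet three pairwise consecutive sets $I^j$, which do not exist for $t \ge 4$. This replaces Lemma~\ref{lem:closed}. An acyclic set still misses some $I^j$, so the rest of the proof goes through with $t$ in place of $3$.

\end{document}
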